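\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hc}{\widehat c}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of Zhang's vanishing theorem]{A short proof of Zhang's vanishing theorem for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's theorem that the $KO$-valued index of a closed spin manifold vanishes if the manifold has a foliation of positive leafwise scalar curvature. The required estimates on the Connes fibration follow from one change of coordinates and the monotonicity of the matrix logarithm. The index is then computed on a ball bundle, with the absolute boundary condition along the fibers. A single argument covers all dimensions, including those where the index is defined mod $2$.
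\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{s0}

The index of the Dirac operator is the classical obstruction to positive scalar curvature on a spin manifold (cf. \cite[\S II.8]{LM}). This paper concerns the fact that it remains an obstruction when positivity is assumed only along the leaves of a foliation.

Let $M$ be a closed smooth manifold of dimension $n$, and let $F\subseteq TM$ be an integrable subbundle. A Euclidean metric $g^F$ on $F$ makes every leaf a Riemannian manifold. The scalar curvatures of the leaves form a function $k^F\in C^\infty(M)$.

When $M$ is spin, we write $\hA(M)\in KO^{-n}(\mathrm{pt})$ for its Atiyah-Milnor-Singer invariant. It equals $\widehat A(M)$ for $n\equiv 0$, $\frac12\widehat A(M)$ for $n\equiv4$, and the $\mathbf Z_2$-valued $\alpha$ invariant for $n\equiv 1,2 \pmod 8$. It is zero for all other $n$. Our purpose is to give a simpler proof of the following result.

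\begin{thm}[Zhang {\cite[Theorem 0.1]{Z}}]\label{main}
Let $M$ be a closed spin manifold and $F\subseteq TM$ an integrable subbundle. If $k^F>0$ for some metric $g^F$, then $\hA(M)=0$.
\end{thm}

The case $F=TM$ is due to Lichnerowicz \cite{Li} and Hitchin \cite{Hi}. For oriented $M$ and spin $F$, Connes \cite{Co} proved $\widehat A(M)=0$ by noncommutative geometry. The main difficulty is that $TM/F$ need not have a holonomy invariant metric. Connes dealt with it by passing to the bundle $\mM\to M$ of all metrics on $TM/F$, whose fibers are noncompact. Gromov \cite{G96,G19} has discussed this construction in terms of the scalar curvature of transversally enlarged metrics.

Zhang's proof, which builds on Liu-Zhang \cite{LZ}, has three parts. The curvature of a rescaled metric on $\mM$ is estimated component by component \cite[\S\S1.2--1.5]{Z}. The radial vector field of the fibers is controlled by comparison geometry \cite[\S2.1]{Z}. Finally, a compact part of $\mM$ is embedded in a closed manifold, the bundles are stabilized and extended, and a deformed sub-Dirac operator is turned into a family of pseudodifferential operators. The mod $2$ cases require a modified construction \cite[\S\S2.2--2.4]{Z}.

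Later work has treated the noncompact fibers in several ways. Yu-Zhang \cite{YZ} use Atiyah-Patodi-Singer boundary conditions in a related problem on flat bundles. Su-Yi \cite{SY} prove the vanishing of the complex Rosenberg index by Kasparov products and analytic localization, which recovers the statement on $\widehat A(M)$. Chen-Su \cite{CS}, following \cite{Z} and \cite{Ch}, double the truncated fibers.

We keep the fibration of \cite{Co}. From \cite{LZ,Z} we keep the use of two transverse scales, the Clifford module, and its Witten type deformation by a radial field. Each of the three parts above is replaced by a more elementary argument.

\begin{enumerate}
\item No curvature component is computed. After an affine change of coordinates, the rescaled metric converges smoothly to the product of a leaf and a Euclidean space, and the auxiliary connection converges to the trivial one.
\item The radial field is written as a matrix logarithm, and its leafwise derivative is bounded by a one-line integral formula. Geodesics and comparison theorems are not needed.
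\item We work on a compact ball bundle over $M$ and impose the absolute boundary condition of Hodge theory along the balls. The index is $\hA(M)$ because a ball has the cohomology of a point. The same condition gives the boundary term in Green's formula the sign needed for vanishing.
\end{enumerate}

The third point is the main one. It removes the doubling, the stabilization and the pseudodifferential homotopy, together with all case distinctions on dimension, rank and orientability. The combination of a potential with a local boundary condition is borrowed from Cecchini-Zeidler \cite{CZ}; see \cite{Ch,CS} for extensions of their work to foliated manifolds with boundary. Apart from the Lichnerowicz formula, we quote only the four standard facts stated in Section \ref{s2.1}, none of which involves foliations.

The paper has two sections. In Section \ref{s1} we construct a metric and a connection on a ball bundle over $M$. In Section \ref{s2} we study the associated boundary value problem and prove Theorem \ref{main}.

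\section{The Connes fibration and its adiabatic limit}\label{s1}

This section contains everything that depends on the foliation, and it uses no spin structure. Section \ref{s1.1} sets up the Connes fibration, Section \ref{s1.2} takes the adiabatic limit, and Section \ref{s1.3} transfers the result to a ball bundle.

Put $E=TM/F$ and $q=\operatorname{rk}E$. We assume $q\geq1$, since $q=0$ is the classical case. The scalar curvature of a metric $g$ is denoted by $k^g$. The pointwise norm $|\cdot|_g$ of a bundle-valued form is the supremum of the norms of its values on $g$-unit vectors, with the operator norm used for curvatures. It does not increase when $g$ is enlarged.

\subsection{The bundle of transverse metrics}\label{s1.1}

Fix a Riemannian metric $g^{TM}$ extending $g^F$ and a Euclidean metric $h$ on $E$.

In a foliated chart $(x,y)$, where $F=\ker dy$, we trivialize $E$ by the classes of the $\partial/\partial y_a$. The transition matrices between such frames are locally constant along the leaves. Patching the trivial connections by a partition of unity therefore gives a connection $\nabla^E$ (a Bott connection \cite{Bo}) which in every foliated chart has the form
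\begin{equation}\label{bott}
\nabla^E=d+\Gamma,\qquad \Gamma=\sum_{a=1}^q\Gamma_a(x,y)\,dy_a .
\end{equation}

Let $\pi:\mM\to M$ be the bundle of Euclidean metrics on $E$. It has local coordinates $(x,y,z)$, where $z$ is a positive definite symmetric matrix. We also write $z$ for the tautological metric on $\pi^*E$. Let $\mV\subseteq\operatorname{End}(\pi^*E)$ be the bundle of $z$-self-adjoint endomorphisms, with the metric $|A|^2=\tr(A^2)$.

There are two natural one-forms on $\mM$. The first is the projection $\theta:T\mM\to\pi^*E$. The second is $\omega=z^{-1}(\pi^*\nabla^E)z$, which takes values in $\mV$. In coordinates,
\begin{equation}\label{forms}
\theta=dy,\qquad \omega=z^{-1}\left(dz-\Gamma^Tz-z\Gamma\right).
\end{equation}
By the definition of $\omega$, the connection $\nabla=\pi^*\nabla^E+\frac12\omega$ on $\pi^*E$ preserves $z$. It thus induces a Euclidean connection $\nabla^\mV$ on $\mV$, whose curvature we denote by $R^\mV$.

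For $t>0$ define a Riemannian metric on $\mM$ by
\begin{equation}\label{gt}
g_t(X,X)=|\pi_*X|^2_{g^{TM}}+t^{-2}|\omega(X)|^2+t^{-4}|\theta(X)|_z^2 .
\end{equation}
It is positive definite because $\omega$ is injective on vertical vectors.

Finally, $P=z^{-1}h$ is a positive definite section of $\mV$, so $\log P$ is a smooth section of $\mV$.

\subsection{The adiabatic limit}\label{s1.2}

We need the infinitesimal form of the classical operator monotonicity of the logarithm (compare \cite{Bh}).

\begin{lemma}\label{log}
Let $Q$ be a smooth curve of positive definite self-adjoint endomorphisms of a Euclidean space. If $-CQ\leq Q'\leq CQ$, then $-C\leq(\log Q)'\leq C$.
\end{lemma}

\begin{proof}
Differentiating $\log Q=\int_0^\infty\big((1+\lambda)^{-1}-(Q+\lambda)^{-1}\big)d\lambda$ gives
\[
(\log Q)'=\int_0^\infty (Q+\lambda)^{-1}Q'(Q+\lambda)^{-1}\,d\lambda .
\]
This lies between $\pm C\int_0^\infty Q(Q+\lambda)^{-2}d\lambda=\pm C$.
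\end{proof}

As $M$ is compact, we can fix $C>0$ with
\begin{equation}\label{C}
-Ch\leq\nabla^E_Xh\leq Ch\qquad\text{for all } X\in F,\ |X|\leq1 .
\end{equation}

\begin{prop}\label{limit}
As $t\to0$, uniformly on each compact subset of $\mM$,
\begin{equation}\label{three}
k^{g_t}=\pi^*k^F+O(t),\qquad \left|R^\mV\right|_{g_t}=O(t),\qquad
\left|\nabla^\mV\log P\right|_{g_t}\leq\sqrt q\,C+O(t).
\end{equation}
\end{prop}

\begin{proof}
It suffices to consider points $(x_0,y_0,z_0)$ in a compact subset of one chart. Near such a point introduce coordinates $(x,Y,Z)$ by
\begin{equation}\label{blow}
y=y_0+t^2Y,\qquad z=z_0+tZ .
\end{equation}
In the next two displays, $O(t^j)$ stands for $t^j$ times a tensor whose coefficients in the new coordinates are smooth in $(t,x,Y,Z,y_0,z_0)$, including at $t=0$. By (\ref{bott}) and (\ref{forms}),
\[
\theta=t^2\,dY,\qquad \Gamma=O(t^2),\qquad \omega=t\,z_0^{-1}dZ+O(t^2).
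\]
Writing $P_0(x)=z_0^{-1}h(x,y_0)$, we obtain
\begin{equation}\label{product}
\begin{gathered}
g_t=g^F(x,y_0)+\tr\left(z_0^{-1}dZ\,z_0^{-1}dZ\right)+dY^Tz_0\,dY+O(t),\\
\nabla=d+O(t),\qquad \log P=\log P_0(x)+O(t).
\end{gathered}
\end{equation}
At $t=0$ the metric is the product of the plaque $\{y=y_0\}$ and a Euclidean space, and the connection is flat. Curvatures do not depend on the coordinates, so evaluation at $(x_0,0,0)$ gives the first two assertions.

For the third, let $X$ be tangent to the plaque, with $|X|\leq 1$. Since $\Gamma(X)=0$, (\ref{C}) says that $-CP_0\leq X(P_0)\leq CP_0$ with respect to the fixed inner product $z_0$. By Lemma \ref{log}, $|X(\log P_0)|\leq\sqrt q\,C$. As $P_0$ does not depend on $Y$ or $Z$, the third assertion follows from (\ref{product}).
\end{proof}

\subsection{Passing to a ball bundle}\label{s1.3}

Let $U\to M$ be the bundle of $h$-self-adjoint endomorphisms of $E$, with $|A|^2=\tr(A^2)$. Let $p:B\to M$ be its closed unit ball bundle. Put $V=p^*U$, and let $u$ be the tautological section of $V$.

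\begin{cor}\label{ball}
For every $\eta>0$ there are a Riemannian metric $g$ on $B$ and a Euclidean connection $\nabla^V$ on $V$, with curvature $R^V$, such that
\begin{equation}\label{small}
k^g\geq\min_M k^F-\eta,\qquad \left|R^V\right|_g\leq\eta,\qquad \left|\nabla^Vu\right|_g\leq\eta .
\end{equation}
\end{cor}

\begin{proof}
Put $r=(\sqrt q\,C+1)/\eta$. The map $u\mapsto z=h(e^{-ru}\,\cdot\,,\cdot)$ is a diffeomorphism $U\to\mM$. It identifies $B$ with a compact domain in $\mM$, on which $\log P=ru$.

The map $e^{-ru/2}:(E,z)\to(E,h)$ is an isometry commuting with $u$. Conjugation by it is therefore an isometry $\mV|_B\to V$ which takes $\log P$ to $ru$. Let $\nabla^V$ correspond to $\nabla^\mV$ under this isometry. By Proposition \ref{limit}, $g=g_t|_B$ satisfies (\ref{small}) for small $t$.
\end{proof}

\section{Dirac operators on ball bundles and the vanishing theorem}\label{s2}

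From now on $M$ is spin. Section \ref{s2.1} states the standard results that we use. Sections \ref{s2.2} and \ref{s2.3} define a boundary value problem on $B$ and compute its index; there $U$ could be any Euclidean vector bundle. Section \ref{s2.4} proves Theorem \ref{main}. We integrate with respect to Riemannian densities, so $B$ need not be orientable.

\subsection{Preliminaries on the index}\label{s2.1}

Let $\Cl_n$ be the real Clifford algebra of $\mathbf R^n$. Recall that $KO^{-n}(\mathrm{pt})$ is the Grothendieck group of finite-dimensional $\mathbf Z_2$-graded $\Cl_n$-modules, modulo those which extend to graded $\Cl_{n+1}$-modules \cite[\S I.9]{LM}. An odd, $\Cl_n$-linear, self-adjoint operator $Q$ with compact resolvent, acting on a graded real Hilbert space with a $\Cl_n$-action, has the index
\[
\ind Q=[\ker Q]\in KO^{-n}(\mathrm{pt}).
\]

\smallskip\noindent
(a) Let $S=P_{\mathrm{Spin}}(M)\times_{\mathrm{Spin}(n)}\Cl_n$ be the graded real spinor bundle of $(M,g^{TM})$. Its Clifford multiplication $c_M$ and its Dirac operator $D^M$ commute with the right action of $\Cl_n$, and $\ind D^M=\hA(M)$ \cite[\S\S II.7, III.16]{LM}.

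\smallskip\noindent
(b) The index is constant along a path of such operators with norm continuous resolvents (cf. \cite[\S III.10]{LM}). Indeed, if $\pm a$ are not eigenvalues, the spectral subspace of $[-a,a]$ is locally constant as a graded module. On the complement of the kernel in this subspace, the product of the grading operator and $\operatorname{sgn}Q$ is an additional Clifford generator.

\smallskip\noindent
(c) Let $Q$ be a formally self-adjoint first order operator on a bundle $W$ over a compact Riemannian manifold, whose symbol is a Clifford multiplication $c$. Let $\nu$ be the outward unit normal. Suppose that a subbundle $W'$ of $W$ over the boundary is preserved by $c(\xi)$ for all $\xi\perp\nu$, and that $c(\nu)W'=(W')^\perp$. Then $Q$ is self-adjoint on the space of $H^1$ sections with boundary values in $W'$. Its resolvent is compact, and its kernel consists of sections smooth up to the boundary \cite[\S7, in particular Corollary 7.23 and Proposition 7.24]{BB}.

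\smallskip\noindent
(d) On a compact Riemannian manifold, the smooth forms $\alpha$ with $(d+d^*)\alpha=0$ and with $i_\nu\alpha=0$ on the boundary are closed, and they represent each real cohomology class exactly once \cite[Chap.~5, \S9]{T}. On a ball they are thus the constant functions.

\subsection{The boundary value problem}\label{s2.2}

Put $N=\operatorname{rk}U$ and $m=\dim B=n+N$. Fix a Euclidean connection on $U$. It gives a splitting $TB=p^*TM\oplus V$, and hence a direct sum metric $\bar g$ on $B$. Consider the bundle
\[
W=p^*(S\otimes\Lambda^*U),
\]
with its total grading and the right action of $\Cl_n$ on $S$. For $X\in p^*TM$ and $v\in V$, set
\begin{equation}\label{cliff}
\bar c(X+v)=c_M(X)\otimes(-1)^{\deg}+1\otimes(v\wedge{}-i_v),\qquad
\hc(v)=1\otimes(v\wedge{}+i_v).
\end{equation}
These operators are odd and $\Cl_n$-linear. The $\bar c(\xi)$ are skew-adjoint with square $-|\xi|^2_{\bar g}$, the $\hc(v)$ are self-adjoint with square $|v|^2$, and each $\bar c(\xi)$ anticommutes with each $\hc(v)$. We write $\bar\nabla$ for the pull-back connections on $p^*TM\oplus V$, $V$ and $W$.

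Call a metric $g$ on $B$ \emph{admissible} if it is a constant multiple of $\bar g$ near $\partial B$. Let $g$ be admissible, with Levi-Civita connection $\nabla^g$, and let $\nabla^V$ be any Euclidean connection on $V$. Write $g=\bar g(b\,\cdot\,,b\,\cdot)$ with $b$ self-adjoint and positive for $\bar g$. Then $c=\bar c\circ b$ is a Clifford multiplication for $g$.

We lift $\nabla^g$ and $\nabla^V$ to $W$ in the usual way. With orthonormal frames $\bar e_i$ of $(TB,\bar g)$ and $v_a$ of $V$, the formulas
\[
\rho(A)=\frac14\sum_i\bar c(\bar e_i)\,\bar c(A\bar e_i),\qquad
\widehat\rho(A')=-\frac14\sum_a\hc(v_a)\,\hc(A'v_a)
\]
define commuting representations of $\mathfrak{so}(TB,\bar g)$ and $\mathfrak{so}(V)$ on $W$. They satisfy $[\rho(A),\bar c(\xi)]=\bar c(A\xi)$ and $[\widehat\rho(A'),\hc(v)]=\hc(A'v)$. Put
\[
\nabla^W=\bar\nabla+\rho\left(b\nabla^gb^{-1}-\bar\nabla\right)+\widehat\rho\left(\nabla^V-\bar\nabla\right).
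\]
This Euclidean connection is even and $\Cl_n$-linear. It makes $c$ parallel with respect to $\nabla^g$, and $\hc$ parallel with respect to $\nabla^V$. In orthonormal frames pulled back from $M$, its connection form is $\rho$ of that of $b\nabla^gb^{-1}$ plus $\widehat\rho$ of that of $\nabla^V$. Its curvature is therefore $\rho(bR^gb^{-1})+\widehat\rho(R^V)$.

Let $e_i$ be a $g$-orthonormal frame, and let $D=\sum_ic(e_i)\nabla^W_{e_i}$ be the Dirac operator. The Lichnerowicz formula \cite[Theorem 3.52]{BGV} reads
\begin{equation}\label{lich}
D^2=(\nabla^W)^*\nabla^W+\frac{k^g}4+\frac12\sum_{i,j}c(e_i)c(e_j)\,\widehat\rho\left(R^V(e_i,e_j)\right),
\end{equation}
and the last term has norm at most $m^3|R^V|_g$. Since $c$ and $\hc$ anticommute, we also have
\begin{equation}\label{anti}
D\,\hc(u)+\hc(u)D=\sum_ic(e_i)\,\hc\left(\nabla^V_{e_i}u\right).
\end{equation}

All operators on $B$ will be taken on the domain
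\begin{equation}\label{dom}
\mD=\left\{s\in H^1(B,W):\ i_us=0\text{ on }\partial B\right\}.
\end{equation}
It does not depend on $g$, and it is preserved by the grading and by $\Cl_n$. Since $g$ is admissible, $c(\nu)=u\wedge{}-i_u$ on $\partial B$. This maps $\ker i_u$ onto its orthogonal complement, while $c(\xi)$ anticommutes with $i_u$ for $\xi\perp\nu$. Thus (c) applies with $W'=\ker i_u$. Moreover,
\begin{equation}\label{bdry}
c(\nu)s=u\wedge s=\hc(u)s\quad\text{on }\partial B,\qquad\text{for } s\in\mD .
\end{equation}

\subsection{Computation of the index}\label{s2.3}

\begin{prop}\label{index}
For every admissible metric $g$ and every Euclidean connection $\nabla^V$,
\[
\ind\left(D+\hc(u)\right)=\hA(M).
\]
\end{prop}

\begin{proof}
Consider first $\bar D=\sum_i\bar c(\bar e_i)\bar\nabla_{\bar e_i}$, and split it as $D'+D''$ into its horizontal and vertical parts. A section of $W$ is a spinor on $M$ with values in the differential forms on the fibers of $B$. These forms make up a bundle with connection over $M$, associated with $U$ through the action of $O(N)$ on the forms on the unit ball. In this description, $D'$ is $(-1)^{\deg}$ times the Dirac operator of $M$ twisted by that bundle, and $D''$ is the fiberwise $d+d^*$.

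The action of $O(N)$ preserves the $L^2$ product, the operator $d+d^*$ and the condition $i_u\alpha=0$ on the sphere. Hence $D'$ is symmetric on all smooth sections, anticommutes with $D''$, and preserves the boundary condition. In particular, $\bar D$ is formally self-adjoint for $\bar g$, and (c) applies to it. As $D''$ is symmetric on $\mD$, every smooth $s\in\mD$ satisfies
\[
(D's,D''s)=(s,D'D''s)=-(s,D''D's)=-(D''s,D's).
\]
Thus $\|\bar Ds\|^2=\|D's\|^2+\|D''s\|^2$. By (d), $D''s=0$ means that $s=p^*\sigma\otimes1$ for a section $\sigma$ of $S$, and then $D's=p^*(D^M\sigma)\otimes1$. So $\ker\bar D\cong\ker D^M$ as graded $\Cl_n$-modules, and $\ind\bar D=\hA(M)$ by (a).

Now deform $g$ linearly to $\bar g$. The metrics on this path are admissible. At its end, $D+\hc(u)$ differs from $\bar D$ by a term of order zero, which we remove linearly. Conjugation by the square root of the ratio of the volume densities makes all these operators self-adjoint in one Hilbert space, with the same domain $\mD$. They form a norm continuous path of maps $\mD\to L^2$, so their resolvents are norm continuous. The proposition follows from (b).
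\end{proof}

\begin{rem}
The fiber contributes its Euler characteristic to the index. For a ball this is $1$, so no torsion information is lost. The de Rham complex of the doubled fiber would contribute $0$ or $2$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{s2.4}

Rescale $g^F$ so that $k^F\geq9$. The number $m=n+q(q+1)/2$ depends only on $n$ and $q$. Take $g$ and $\nabla^V$ from Corollary \ref{ball} with
\[
\eta=\frac1{100\,m^3}.
\]

We first make $g$ admissible. Choose a constant $L$ with $L\bar g\geq g$, and a smooth function $\psi:B\to[0,1]$ which vanishes on $\{|u|\leq\frac34\}$ and equals $1$ near $\partial B$. Replace $g$ by $(1-\psi)g+\psi L\bar g$. This enlarges the metric, so the last two inequalities in (\ref{small}) still hold on $B$, while $k^g\geq8$ on $\{|u|\leq\frac12\}$.

By Proposition \ref{index}, it suffices to show that a smooth $s\in\mD$ with $Ds=-\hc(u)s$ is zero. Green's formula and (\ref{bdry}) give
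\[
(Ds,\hc(u)s)-(s,D\,\hc(u)s)=\int_{\partial B}\langle c(\nu)s,\hc(u)s\rangle=\int_{\partial B}|s|^2\geq0 .
\]
Together with (\ref{anti}), this yields
\[
-2\big\||u|s\big\|^2=2(Ds,\hc(u)s)\geq\big(s,(D\,\hc(u)+\hc(u)D)s\big)\geq-m\eta\|s\|^2 .
\]
Therefore
\begin{equation}\label{conc}
\|Ds\|=\big\||u|s\big\|\leq\tfrac1{10}\|s\| .
\end{equation}

Let $f:[0,1]\to[0,1]$ be smooth, with $f=1$ on $[0,\frac14]$, $f=0$ on $[\frac12,1]$ and $|f'|\leq5$. Put $\chi=f(|u|)$. Then $1-\chi\leq4|u|$ and $|d\chi|_g\leq5|\nabla^Vu|_g\leq5\eta$. The section $\chi s$ is supported in $\{|u|\leq\frac12\}$, where $\frac14k^g-m^3|R^V|_g\geq1$. Hence (\ref{lich}) gives
\begin{equation}\label{gap}
\|\chi s\|\leq\|D(\chi s)\|\leq\|Ds\|+5\eta\|s\| .
\end{equation}
By (\ref{conc}) and (\ref{gap}),
\[
\|s\|\leq\|\chi s\|+4\big\||u|s\big\|\leq\left(\tfrac12+5\eta\right)\|s\| .
\]
Since $5\eta<\frac12$, we conclude that $s=0$. Thus $\hA(M)=\ind(D+\hc(u))=0$, and Theorem \ref{main} is proved. \qed

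\begin{thebibliography}{99}

\bibitem{BB} C. B\"ar and W. Ballmann, Boundary value problems for elliptic differential operators of first order. \emph{Surveys in Differential Geometry} 17 (2012), 1--78. arXiv:1101.1196.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat Kernels and Dirac Operators}. Springer, 1992.

\bibitem{Bh} R. Bhatia, On the exponential metric increasing property. \emph{Linear Algebra Appl.} 375 (2003), 211--220.

\bibitem{Bo} R. Bott, On a topological obstruction to integrability. \emph{Global Analysis}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 127--131.

\bibitem{CZ} S. Cecchini and R. Zeidler, Scalar and mean curvature comparison via the Dirac operator. \emph{Geom. Topol.} 28 (2024), 1167--1212.

\bibitem{Ch} H. Chen, Positive scalar curvature on foliations: leafwise band width. arXiv:2609.24786.

\bibitem{CS} H. Chen and G. Su, Positive scalar curvature on foliations: long neck problem. arXiv:2610.10344.

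\bibitem{Co} A. Connes, Cyclic cohomology and the transverse fundamental class of a foliation. \emph{Geometric Methods in Operator Algebras} (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, Longman, 1986, 52--144.

\bibitem{G96} M. Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures. \emph{Functional Analysis on the Eve of the 21st Century}, Vol. II, Progr. Math. 132, Birkh\"auser, 1996, 1--213.

\bibitem{G19} M. Gromov, Four lectures on scalar curvature. arXiv:1908.10612.

\bibitem{Hi} N. Hitchin, Harmonic spinors. \emph{Adv. Math.} 14 (1974), 1--55.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}. Princeton Univ. Press, 1989.

\bibitem{Li} A. Lichnerowicz, Spineurs harmoniques. \emph{C. R. Acad. Sci. Paris} 257 (1963), 7--9.

\bibitem{LZ} K. Liu and W. Zhang, Adiabatic limits and foliations. \emph{Contemp. Math.} 279 (2001), 195--208.

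\bibitem{SY} G. Su and Z. Yi, Leafwise positive scalar curvature and the Rosenberg index. arXiv:2502.02325.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}. Springer, 1996.

\bibitem{YZ} J. Yu and W. Zhang, Positive scalar curvature and the Euler class. \emph{J. Geom. Phys.} 126 (2018), 193--203. arXiv:1702.04951.

\bibitem{Z} W. Zhang, Positive scalar curvature on foliations. \emph{Ann. of Math.} 185 (2017), 1035--1068. arXiv:1508.04503.

\end{thebibliography}

\end{document}
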